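\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\POL}{\mathrm{POL}^s_{d,n}}
\newcommand{\orb}{\mathrm O}
\newcommand{\bun}{\mathrm B}
\newcommand{\corb}{\overline{\mathrm O}}
\newcommand{\cbun}{\overline{\mathrm B}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cod}{cod}

\title{Orbit closures and generic eigenstructures of\\
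symmetric matrix polynomials of arbitrary grade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closure of every orbit and every bundle of $n\times n$ complex
symmetric matrix polynomials of any grade $d\geq1$. The answer consists of
majorization inequalities and one parity condition. For pencils, this parity
condition is the only difference between degeneration under congruence and under
strict equivalence. As consequences, the Index Sum Theorem is the only constraint on
the complete eigenstructure of a complex symmetric matrix polynomial, and the
polynomials of rank at most $r<n$ have exactly $\lfloor rd/2\rfloor+1$ generic
eigenstructures, for even as well as odd $d$. We also find the irreducible components
of this set. They outnumber the generic eigenstructures by $\lfloor d/2\rfloor$ if
$r=2$, and by one if $r\geq3$ and $d$ is even. In all other cases the two numbers agree.
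\end{abstract}

\noindent{\bf Key words.} Symmetric pencil, symmetric matrix polynomial, congruence,
orbit, bundle, stratification, complete eigenstructure, Wiener--Hopf factorization

\smallskip
\noindent{\bf AMS subject classifications.} 15A22, 15A18, 15A21, 15A54, 47A68

\section{Introduction}

The complete eigenstructure of a matrix pencil or polynomial, that is, its elementary
divisors and minimal indices, can change under arbitrarily small perturbations. Two
questions arise from this. The first asks for the \emph{generic} eigenstructures among
the polynomials of bounded rank. The second, the \emph{stratification} problem, asks
which eigenstructures occur arbitrarily close to a given polynomial. An answer to the
second question contains an answer to the first.

For unstructured pencils and polynomials, the generic eigenstructures are given in
\cite{DeDo08,DmDo17}, and the stratification is studied in
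\cite{Pokr86,EdEK99,DJKV20,DeDo23}. For the skew-symmetric structure, see
\cite{DmKa14,DaDm26,DDDskew}. Less is known in the symmetric case. Extending work of
Waterhouse \cite{Wate84}, De Ter\'an, Dmytryshyn, and Dopico \cite[Th.~3.2]{DDD20}
proved that $n\times n$ complex symmetric pencils of rank at most $r<n$ have
$\lfloor r/2\rfloor+1$ generic eigenstructures. In \cite{DDDodd} they found
$\lfloor rd/2\rfloor+1$ generic eigenstructures for polynomials of \emph{odd} grade $d$,
by means of a symmetric linearization. This leaves out even grades, and in particular
quadratic polynomials. The stratification of symmetric pencils and polynomials is
posed as an open problem in \cite[\S6]{DDD20}. To our knowledge, both problems have
remained open.

In this paper we solve both of them. Our results hold for every size and every grade.
\begin{itemize}
\item Theorem~\ref{th:orbits} gives a necessary and sufficient condition for a symmetric
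polynomial to be a limit of symmetric polynomials with a prescribed eigenstructure.
Corollary~\ref{cor:covers} lists the minimal degenerations, and
Theorem~\ref{th:bundles} treats bundles.
\item Theorem~\ref{th:generic} extends the main theorems of \cite{DDD20,DDDodd} to all
grades. It also says exactly which polynomials lie in the closure of each generic bundle.
\item Corollary~\ref{cor:inverse} solves the inverse eigenstructure problem for complex
symmetric polynomials. The unstructured problem was solved in \cite{DeDV15}. The
symmetric one had been solved only in special cases, such as simple eigenvalues
\cite[Th.~4.1]{DDDodd}; see the discussion in \cite{BDMR25}.
\item Theorem~\ref{th:components} gives the irreducible components of the set of
symmetric polynomials of rank at most $r$.
\end{itemize}
The following example shows the two phenomena that are specific to symmetry.

\begin{example}\label{ex:intro}
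(a) Let
\[
P(\la)=\diag(\la-\la_1,\la-\la_2,0),\qquad
Q(\la)=\begin{bmatrix}0&0&\la\\0&0&1\\ \la&1&0\end{bmatrix}.
\]
It is observed in \cite[Ex.~1]{DDD20} that, for $\la_1\neq\la_2$, the pencil $P$ is a
limit of pencils strictly equivalent to $Q$, but not of pencils congruent to $Q$. The
reason is that algebraic multiplicities keep their parity in a symmetric degeneration
that preserves the rank. We prove that no other obstruction ever occurs
(Corollary~\ref{cor:pencils}). For instance, if $\la_1=\la_2$, then $P$ is a limit of
pencils congruent to $Q$.

(b) Consider the $3\times3$ quadratic polynomials $uv^\top+vu^\top$, where the degrees of
the vectors $u(\la),v(\la)$ are either $(1,1)$ or $(0,2)$. The general members of both
families have the same eigenstructure: rank $2$, one minimal index equal to $2$, and no
eigenvalues. Nevertheless, the closures of the two families are different irreducible
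components of the set of singular symmetric quadratic polynomials.
\end{example}

We do not use linearizations, and this is why the parity of $d$ plays no role in
Section~\ref{sec:main}. Instead, we perturb the polynomial separately inside and outside
the unit circle, and join the two perturbations by a Wiener--Hopf factorization. Behind
this is the classical fact that the trivial vector bundle on the Riemann sphere is rigid.

Section~\ref{sec:basic} collects the tools. Section~\ref{sec:main} contains the
description of the closures and its consequences. The irreducible components are
obtained in Section~\ref{sec:irred} and their codimensions in Section~\ref{sec:codim}.
Section~\ref{sec:future} mentions some remaining questions.

\section{Basic notation, definitions, and previous results}\label{sec:basic}

Fix $n,d\geq1$. We write $\POL$ for the space of $n\times n$ complex symmetric matrix
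polynomials of \emph{grade} $d$ (degree at most $d$), and $\POL(r)$ for the closed subset
of those of (normal) rank at most $r$. Closures are taken in the Euclidean topology. We
set $\Chat=\CC\cup\{\infty\}$ and $x_+=\max\{x,0\}$, and $e_i$ denotes the $i$th
canonical vector.

Let $R$ be a matrix function of normal rank $r$, holomorphic near $\mu$. For
$1\le j\leq r$, let $s_j(\mu)$ be the least order of vanishing at $\mu$ of a $j\times j$
minor of $R$, and put $s_0(\mu)=0$. The \emph{partial multiplicities}
$\sigma_j(\mu)=s_j(\mu)-s_{j-1}(\mu)$ form a nondecreasing list of $r$ nonnegative
integers. They do not change when $R$ is multiplied by holomorphic matrices that are
invertible at $\mu$. For $P\in\POL$ and $\mu=\infty$ we apply this to $\la^{-d}P$, in the
variable $1/\la$. The point $\mu$ is an \emph{eigenvalue} if its \emph{algebraic
multiplicity} $s_r(\mu)$ is positive, and it is \emph{simple} if $s_r(\mu)=1$.

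The \emph{minimal indices} $\eps_1\leq\dots\leq\eps_{n-r}$ of $P$ are the column degrees of
a minimal basis of its null space over $\CC(\la)$. By symmetry, left and right minimal
indices coincide. The \emph{eigenstructure} $\cE(P)=(r,\eps,\sigma)$ consists of the rank,
the minimal indices, and the partial multiplicities at all points of $\Chat$. By the Index
Sum Theorem \cite[Th.~6.5]{DeDM14},
\begin{equation}\label{eq:ist}
2\sum_{i=1}^{n-r}\eps_i+\sum_{\mu\in\Chat}s_r(\mu)=rd .
\end{equation}

\begin{definition}
An \emph{admissible eigenstructure} $\cE=(r,\eps,\sigma)$ consists of an integer
$0\leq r\leq n$ and nondecreasing lists of nonnegative integers
$\eps=(\eps_1,\dots,\eps_{n-r})$ and $\sigma(\mu)=(\sigma_1(\mu),\dots,\sigma_r(\mu))$,
$\mu\in\Chat$, that satisfy \eqref{eq:ist} with $s_j=\sigma_1+\dots+\sigma_j$. Its
\emph{orbit} is $\orb(\cE)=\{P\in\POL:\cE(P)=\cE\}$.
\end{definition}

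We do not assume that $\orb(\cE)$ is nonempty. For $d=1$ the orbits are the congruence
orbits \cite{Thom91}. Given a map $\psi$ from the set of eigenvalues of $\cE$ to $\Chat$,
let $\psi\cE$ be the admissible eigenstructure with the same rank and minimal indices as
$\cE$, and with partial multiplicities
\[
\sigma^\psi_i(\nu)=\sum_{\psi(\mu)=\nu}\sigma_i(\mu).
\]
This is the \emph{coalescence} of eigenvalues used in \cite{EdEK99,DeDo23}. The
\emph{bundle} $\bun(\cE)$ is the union of the orbits $\orb(\psi\cE)$ with $\psi$ injective.
There are finitely many bundles. We denote the closures of $\orb(\cE)$ and $\bun(\cE)$ by
$\corb(\cE)$ and $\cbun(\cE)$.

We will use the following known facts.

\begin{itemize}
\item[(F1)] \emph{Minimal bases} \cite{Forn75}. Let $N$ be an $n\times p$ polynomial matrix
whose columns have degrees at most $\eps_1,\dots,\eps_p$, and let
$\Lambda=\diag(\la^{\eps_1},\dots,\la^{\eps_p})$. Then $N$ is a minimal basis with these
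degrees if and only if $N$ has full column rank at every point of $\CC$ and
$N\Lambda^{-1}$ has full column rank at $\infty$. In that case $N$ can be completed to a
unimodular matrix, and $N\Lambda^{-1}$ has a left inverse that is polynomial in $1/\la$.
The polynomial vectors in the span of $N$ are the vectors $Nx$ with $x$ polynomial, and
$\deg Nx=\max_i(\eps_i+\deg x_i)$. Hence those of degree at most $k$ form a space of
dimension $\sum_i(k-\eps_i+1)_+$. Finally, the minimal indices of a subspace of
$\CC(\la)^n$ and those of its annihilator have the same sum.

\item[(F2)] \emph{M\"obius transformations} \cite[Ths.~5.3 and 7.5]{MMMM15}. A M\"obius
change of variable, followed by multiplication by the $d$th power of its denominator, is
a linear automorphism of $\POL$. It preserves the rank and the minimal indices, and it
moves the eigenvalues together with their partial multiplicities.

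\item[(F3)] \emph{Dominance} \cite[\S5.D]{MaOA11}. Let $x,y$ be nondecreasing lists of
nonnegative integers with the same length and the same sum. We say that $x$
\emph{dominates} $y$ if $x_1+\dots+x_j\leq y_1+\dots+y_j$ for all $j$. This holds if and
only if $y$ is obtained from $x$ by finitely many replacements of two entries
$\alpha,\beta$, with $\beta\geq\alpha+2$, by $\alpha+1,\beta-1$. In particular, the
\emph{balanced} list, whose entries differ by at most one, is dominated by all the others.
\end{itemize}

\begin{lemma}\label{lem:local}
Let $P\in\POL$ have rank $r$, let $p=n-r$, and let $N$ be a minimal basis of its null
space. There is a unimodular matrix $U=[\,N\ \ U_2\,]$ such that
$U^\top PU=\diag(0_p,\Sigma)$, with $\Sigma$ symmetric and $\det\Sigma\not\equiv0$. If $U$ is
only required to be holomorphic and invertible near $0$, then one can take
$\Sigma=\diag(\la^{\sigma_1(0)},\dots,\la^{\sigma_r(0)})$.
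\end{lemma}

\begin{proof}
The first claim follows from (F1). For the second, the value at $0$ of
$\la^{-\sigma_1(0)}\Sigma$ is a nonzero symmetric matrix. After a constant congruence, its
$(1,1)$ entry is nonzero. Use that entry as a pivot to clear the first row and column,
divide this row and column by a holomorphic square root of the pivot, and proceed by
induction.
\end{proof}

Let $\cW$ be the Wiener algebra of series $\sum_{k\in\mathbb Z}a_k\la^k$ on the unit
circle, with norm $\sum|a_k|<\infty$. It contains all functions that are holomorphic near
the circle. Let $\cW_+$ and $\cW_-$ be the subalgebras of series with no negative and no
positive powers, respectively. Their elements are continuous on
\[
\DD_+=\{|\la|\leq1\}\qquad\text{and}\qquad\DD_-=\{|\la|\geq1\}\cup\{\infty\},
\]
respectively, and holomorphic in the interior. Note that $\cW_+\cap\la^k\cW_-$ is the space
of polynomials of degree at most $k$. Limits of matrices over $\cW$ are taken in norm, as a
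parameter $t\neq0$ tends to $0$. Part (a) of the next lemma is the classical factorization
near the identity \cite{ClGo81}.

\begin{lemma}\label{lem:wiener}
The following hold for all sufficiently small $t$.
\begin{itemize}
\item[\rm(a)] If $G_t\to I$ in $\cW^{n\times n}$, then $G_tG_t^+=G_t^-$ for some
$G_t^\pm\in\mathrm{GL}_n(\cW_\pm)$ with $G_t^\pm\to I$.
\item[\rm(b)] If $\Sigma_t\to\Sigma$ are symmetric matrices over $\cW$ and $\Sigma$ is
invertible over $\cW$, then $\Sigma_t=\Gamma_t^\top\Sigma\Gamma_t$ for some $\Gamma_t\to I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\pi$ be the projection onto the strictly positive powers, and let $A=G_t-I$. For
small $A$, the equation $X+\pi(AX)=-\pi(A)$ has a solution $X=\pi(X)$ given by a Neumann
series, and $X\to0$. Put $G_t^+=I+X$ and $G_t^-=G_tG_t^+$. Then $\pi(G_t^-)=0$. Both
matrices tend to $I$, so they are invertible over $\cW_+$ and $\cW_-$, respectively.

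(b) The matrix $X=\Sigma^{-1}\Sigma_t$ tends to $I$ and satisfies $X^\top\Sigma=\Sigma X$. Define
$\Gamma_t=X^{1/2}$ by the binomial series. Then $\Gamma_t^\top\Sigma=\Sigma\Gamma_t$, so
$\Gamma_t^\top\Sigma\Gamma_t=\Sigma X=\Sigma_t$.
\end{proof}

\section{Main results}\label{sec:main}

Our first result builds a symmetric polynomial perturbation out of two perturbations, one
on each side of the unit circle.

\begin{theorem}[Gluing of symmetric perturbations]\label{th:glue}
Let $P\in\POL$. Let $R_t^+\in\cW_+^{n\times n}$ and $R_t^-\in\la^d\cW_-^{n\times n}$ be symmetric,
let $G_t\in\cW^{n\times n}$, and suppose that
\[
R_t^+=G_t^\top R_t^-G_t,\qquad G_t\to I,\qquad R_t^-\to P .
\]
Suppose also that $R_t^+$ has rank $n-q$ at every point of the unit circle. Then, for small
$t$, there are $P_t\in\POL$ with $P_t\to P$ and the following properties.
\begin{itemize}
\item[\rm(i)] $P_t$ has rank $n-q$ and no eigenvalues on the circle. Its partial
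multiplicities are those of $R_t^+$ inside the circle, and those of $\la^{-d}R_t^-$ outside
it, including at $\infty$.
\item[\rm(ii)] If $N_t^\pm\in\cW_\pm^{n\times q}$ have full column rank at every point of
$\DD_\pm$, and
\[
R_t^+N_t^+=0,\qquad G_tN_t^+=N_t^-\diag(\la^{\eta_1},\dots,\la^{\eta_q}),
\]
with $\eta_i\geq0$, then the minimal indices of $P_t$ are $\eta_1,\dots,\eta_q$.
\end{itemize}
\end{theorem}

\begin{proof}
With $G_t^\pm$ as in Lemma~\ref{lem:wiener}(a), set
\[
P_t:=(G_t^+)^\top R_t^+G_t^+=(G_t^-)^\top R_t^-G_t^- .
\]
The entries of $P_t$ lie in $\cW_+\cap\la^d\cW_-$, so $P_t\in\POL$, and clearly $P_t\to P$. Claim
(i) holds because $G_t^\pm$ is invertible throughout $\DD_\pm$. For (ii), the matrix
\[
X:=(G_t^+)^{-1}N_t^+=(G_t^-)^{-1}N_t^-\diag(\la^{\eta_1},\dots,\la^{\eta_q})
\]
satisfies $P_tX=0$, and its $i$th column is a polynomial of degree at most $\eta_i$. The
first expression shows that $X$ has full column rank on $\DD_+$. The second shows that
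$X\diag(\la^{-\eta_i})$ has full column rank on $\DD_-$. By (F1), $X$ is a minimal basis with
degrees $\eta_i$.
\end{proof}

The next lemma lists the elementary changes that we need. Moves (M1)--(M3) and (M5) are
symmetric counterparts of Pokrzywa's transitions for unstructured pencils \cite{Pokr86}.
Lists are reordered after each move, and data that are not mentioned do not change.

\begin{lemma}\label{lem:moves}
Let $P\in\POL$ have rank $r$. Each of the following changes of $\cE(P)$ is produced by some
arbitrarily small perturbation of $P$ within $\POL$.
\begin{itemize}
\item[\rm(M1)] Two minimal indices $\alpha,\beta$ with $\beta\geq\alpha+2$ become $\alpha+1,\beta-1$.
\item[\rm(M2)] A minimal index $\alpha$ and a partial multiplicity $k\geq2$ at a point $\mu$
become $\alpha+1$ and $k-2$.
\item[\rm(M3)] Two partial multiplicities $1\leq k\leq l$ at the same point $\mu$ become $k-1,l+1$.
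\item[\rm(M4)] Given decompositions $\sigma_i(\mu)=\tau_{i0}+\dots+\tau_{im}$ into nonnegative
integers, the point $\mu$ splits into distinct points $\mu_0=\mu,\mu_1,\dots,\mu_m$, arbitrarily
close to $\mu$, where $\mu_j$ has partial multiplicities $\tau_{1j},\dots,\tau_{rj}$.
\item[\rm(M5)] Let $\alpha$ be a minimal index, let $\nu_1,\dots,\nu_m$ be distinct simple
eigenvalues ($m\geq0$), and let $\kappa:\Chat\to\mathbb Z_{\geq0}$ satisfy $\kappa(\nu_j)=0$ for all
$j$ and $\sum_\mu\kappa(\mu)=2\alpha+d+m$. The rank becomes $r+1$, the index $\alpha$ is deleted,
the $\nu_j$ cease to be eigenvalues, and at every other point $\mu$ the partial multiplicity
$\kappa(\mu)$ is adjoined.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p=n-r$, and let $N$ and $\Lambda$ be as in (F1) for the null space of $P$. The columns of
$N$ may be taken in any order.

For (M1)--(M4), use (F2) to move $\mu$ to $0$; in (M1), $\mu$ is any point. After a dilation of
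$\la$, Lemma~\ref{lem:local} gives $U=[\,N\ \ U_2\,]$, holomorphic and invertible near $\DD_+$, with
\[
\widehat P:=U^\top PU=\diag(0_p,\Sigma),\qquad\Sigma=\diag(\la^{\sigma_1(0)},\dots,\la^{\sigma_r(0)}).
\]
We apply Theorem~\ref{th:glue} with $q=p$, $R_t^-=P$, and $G_t=U\widehat G_tU^{-1}$, where
$\widehat G_t\to I$ is chosen so that $\widehat G_t^\top\widehat P\widehat G_t$ has entries in $\cW_+$.
The partial multiplicities of $P_t$ are then those of $\widehat G_t^\top\widehat P\widehat G_t$ inside
the circle, and those of $P$ elsewhere.

\emph{(M1).} Let the first two columns of $N$ have degrees $\alpha,\beta$, and set
\[
H=\begin{bmatrix}1&0\\ t\la^{\alpha+1-\beta}&1\end{bmatrix},\qquad
H_+=\begin{bmatrix}1&\la^{\beta-\alpha-1}\\0&-t\end{bmatrix},\qquad
H_-=\begin{bmatrix}\la^{-1}&1\\t&0\end{bmatrix}.
\]
Then $H_\pm\in\mathrm{GL}_2(\cW_\pm)$ and
$\diag(\la^\alpha,\la^\beta)HH_+=H_-\diag(\la^{\alpha+1},\la^{\beta-1})$. Take
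$\widehat G_t=\diag(H,I_{n-2})$, which leaves $\widehat P$ unchanged. Theorem~\ref{th:glue}(ii),
with $N_t^+=N\diag(H_+,I)$ and $N_t^-=N\Lambda^{-1}\diag(H_-,I)$, gives the required minimal indices.

\emph{(M2).} Let the first column of $N$ have degree $\alpha$, and let $\la^k$ be the $(j,j)$ entry
of $\widehat P$. Take $\widehat G_t=I+t\la^{-1}e_je_1^\top$. In rows and columns $1$ and $j$, the block
$\diag(0,\la^k)$ of $\widehat P$ is replaced by
\[
\la^{k-2}\begin{bmatrix}t^2&t\la\\ t\la&\la^2\end{bmatrix}.
\]
This block has rank one and partial multiplicity $k-2$ at $0$, and it vanishes nowhere else. Let
$N_t^+=U[\,\la e_1-te_j,\ e_2,\dots,e_p\,]$. It has full column rank on $\DD_+$, and $R_t^+N_t^+=0$.
Since $\widehat G_t(\la e_1-te_j)=\la e_1$, we have $G_tN_t^+=N\diag(\la,1,\dots,1)$. With
$N_t^-=N\Lambda^{-1}$, Theorem~\ref{th:glue}(ii) shows that $\alpha$ becomes $\alpha+1$.

\emph{(M3) and (M4).} Let $\Sigma_t\to\Sigma$ be any family of symmetric polynomial matrices of bounded
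degree, and take $\widehat G_t=\diag(I_p,\Gamma_t)$, with $\Gamma_t$ from Lemma~\ref{lem:wiener}(b).
Then $\widehat G_t^\top\widehat P\widehat G_t=\diag(0_p,\Sigma_t)$. The choice $N_t^+=N$,
$N_t^-=N\Lambda^{-1}$ shows that the minimal indices are preserved. For (M4), let $\Sigma_t$ be
diagonal with $i$th entry $\prod_{j=0}^m(\la-jt)^{\tau_{ij}}$. For (M3), write $l-k+1=2h$ or $2h+1$,
and replace the block $\diag(\la^k,\la^l)$ of $\Sigma$ by
\[
\la^{k-1}\begin{bmatrix}\la+t^2&t\la^h\\ t\la^h&\la^{2h}\end{bmatrix}
\qquad\text{or}\qquad
\la^{k-1}\begin{bmatrix}\la+t&\mathrm it\la^h\\ \mathrm it\la^h&\la^{2h}(\la-t)\end{bmatrix},
\]
respectively, where $\mathrm i^2=-1$. In both cases the determinant is $\la^{k+l}$, and the $(1,1)$ entry
vanishes at $0$ to order exactly $k-1$. So the new partial multiplicities are $k-1$ and $l+1$.

\emph{(M5).} By (F2), we may assume that all eigenvalues of $P$, and all points where $\kappa\neq0$,
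lie inside the unit circle. Write $N=[\,N_1\ \ \widetilde N\,]$, where $N_1$ is a column of degree
$\alpha$. Take the unimodular $U$ of Lemma~\ref{lem:local}, so that $U^\top PU=\diag(0_p,\Sigma)$.
Now $\Sigma$ need not be diagonal, but it is invertible over $\cW$. Put
\[
F=\frac{\prod_\mu(\la-\mu)^{\kappa(\mu)}}{\prod_{j=1}^m(\la-\nu_j)},\qquad
\varphi_t=t^2F,\qquad D_t=\diag(\varphi_t,0_{p-1},\Sigma).
\]
We construct $R_t^+$ and $R_t^-$ so that both are congruent to $D_t$ on the circle.

We begin with $R_t^+$. Let $x_j$ span the kernel of $\Sigma(\nu_j)$, and let $\dot\Sigma$ be the
derivative of $\Sigma$. The function $\det\Sigma$ has a simple zero at $\nu_j$, and the adjugate of
$\Sigma(\nu_j)$ is a multiple of $x_jx_j^\top$. By Jacobi's formula,
$x_j^\top\dot\Sigma(\nu_j)x_j\neq0$. Scale $x_j$ so that this number is minus the residue of $F$ at
$\nu_j$, and set $z=\sum_jx_j/(\la-\nu_j)$. Then $\Sigma z$ is a polynomial vector, and
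$z^\top\Sigma z$ has a simple pole at $\nu_j$ with residue $x_j^\top\dot\Sigma(\nu_j)x_j$. Hence
$F+z^\top\Sigma z$ is a polynomial. Define $R_t^+$ by
\[
U^\top R_t^+U=L_t^\top D_tL_t=
\begin{bmatrix}t^2(F+z^\top\Sigma z)&0&tz^\top\Sigma\\0&0_{p-1}&0\\t\Sigma z&0&\Sigma\end{bmatrix},
\qquad L_t=\begin{bmatrix}1&0&0\\0&I_{p-1}&0\\tz&0&I_r\end{bmatrix}.
\]
Thus $R_t^+$ is a polynomial matrix, of rank $r+1$ on the circle. At a finite point
$\mu\neq\nu_1,\dots,\nu_m$, the matrix $L_t$ is holomorphic and invertible. So the partial
multiplicities of $R_t^+$ at $\mu$ are those of $\Sigma$ together with $\kappa(\mu)$. Deleting the middle
rows and columns of $U^\top R_t^+U$ leaves a matrix with determinant $t^2F\det\Sigma$, which does not
vanish at $\nu_j$. So $\nu_j$ is not an eigenvalue of $R_t^+$.

Next we construct $R_t^-$. By (F1) there is a vector $y_0$, polynomial in $1/\la$, with
$y_0^\top N\Lambda^{-1}=e_1^\top$. Put $y=\la^{-\alpha}y_0$, so that $y^\top N=e_1^\top$, and let
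$R_t^-=P+\varphi_tyy^\top$. Then
\[
\la^{-d}R_t^-=\la^{-d}P+t^2(\la^{-2\alpha-d}F)\,y_0y_0^\top .
\]
Because $\sum_\mu\kappa(\mu)-m=2\alpha+d$, the function $\la^{-2\alpha-d}F$ has neither zeros nor poles
in $\DD_-$. In particular, $R_t^-\in\la^d\cW_-^{n\times n}$. At each point of $\DD_-$, the matrix
$\la^{-d}P$ has rank $r$, and its range does not contain $y_0$, because $(N\Lambda^{-1})^\top$ annihilates
this range but not $y_0$. So $\la^{-d}R_t^-$ has rank $r+1$ at every point of $\DD_-$.

It remains to match the two. Let $v=U_2^\top y$ and $\Sigma_t=\Sigma+\varphi_tvv^\top$. Let $\Gamma_t$ be
given by Lemma~\ref{lem:wiener}(b), and define $\gamma_t=(1-\varphi_tv^\top\Sigma_t^{-1}v)^{1/2}\to1$ by
the binomial series. Direct multiplication gives
\[
U^\top R_t^-U=\begin{bmatrix}\varphi_t&0&\varphi_tv^\top\\0&0_{p-1}&0\\ \varphi_tv&0&\Sigma_t\end{bmatrix}
=M_t^\top D_tM_t,\qquad
M_t=\begin{bmatrix}\gamma_t&0&0\\0&I_{p-1}&0\\ \varphi_t\Gamma_t\Sigma_t^{-1}v&0&\Gamma_t\end{bmatrix}.
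\]
Hence $G_t=UM_t^{-1}L_tU^{-1}$ tends to $I$ and satisfies $R_t^+=G_t^\top R_t^-G_t$. Moreover,
$R_t^+\widetilde N=0$ and $G_t\widetilde N=\widetilde N$. Now apply Theorem~\ref{th:glue} with $q=p-1$,
$N_t^+=\widetilde N$, and $N_t^-$ formed by the last $p-1$ columns of $N\Lambda^{-1}$.
\end{proof}

We can now state the central result. Primed symbols always refer to $\cE'$.

\begin{definition}\label{def:order}
For admissible $\cE'=(r',\eps',\sigma')$ and $\cE=(r,\eps,\sigma)$, we write $\cE'\preceq\cE$ if
$r'\leq r$ and
\begin{itemize}
\item[(C1)] $\eps'_1+\dots+\eps'_j\leq\eps_1+\dots+\eps_j$ for $1\leq j\leq n-r$;
\item[(C2)] $s'_j(\mu)\geq s_j(\mu)$ for $1\leq j\leq r'$ and all $\mu\in\Chat$;
\item[(C3)] if $r'=r$, then $s'_r(\mu)\equiv s_r(\mu)\pmod 2$ for all $\mu\in\Chat$.
\end{itemize}
\end{definition}

\begin{theorem}[Closures of symmetric orbits]\label{th:orbits}
Let $d\geq1$, let $P\in\POL$, and let $\cE$ be admissible. Then $P\in\corb(\cE)$ if and only if
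$\cE(P)\preceq\cE$.
\end{theorem}

\begin{proof}
Let $\cE'=\cE(P)$.

\emph{Necessity.} We prove a slightly stronger statement, which will also serve for bundles:
\begin{equation}\label{eq:nec}
\text{if } P_m\in\orb(\psi_m\cE),\ P_m\to P,\text{ and }\psi_m\to\psi\text{ pointwise, then }
\cE'\preceq\psi\cE .
\end{equation}
Clearly $r'\leq r$. For $k\geq0$, the polynomial null vectors of $P_m$ of degree less than $k$ form a
space of dimension $f(k)=\sum_i(k-\eps_i)_+$. Define $f'(k)$ in the same way for $P$. The dimension of a
kernel cannot drop in the limit, so $f'(k)\geq f(k)$. For $1\le j\leq n-r$ we have
$\eps_1+\dots+\eps_j=\max_{k\ge0}\,(jk-f(k))$, with the maximum attained at $k=\eps_j$. The same formula
holds for $\eps'$ and $f'$, and (C1) follows.

By (F2), we may assume that $\infty$ is not an eigenvalue of $P$, of $\psi\cE$, or of any $P_m$. The monic
greatest common divisor of the $j\times j$ minors of $P_m$ is
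$g_{j,m}=\prod_\mu(\la-\psi_m(\mu))^{s_j(\mu)}$. It converges to
$g_j=\prod_\mu(\la-\psi(\mu))^{s_j(\mu)}$. Hence $g_j$ divides all $j\times j$ minors of $P$, which is (C2).

The $r\times r$ minors of a symmetric matrix of rank $r$ satisfy $\Delta_{II}\Delta_{JJ}=\Delta_{IJ}^2$,
where $I$ and $J$ are sets of row and column indices. So, at each point, the nonzero principal minors have
orders of vanishing of the same parity, and one of them has the least order among all $r\times r$ minors.
Therefore every principal $r\times r$ minor is the greatest common divisor times the square of a polynomial.
Now let $r'=r$, and choose a nonzero principal $r\times r$ minor $\Delta$ of $P$. The corresponding minor of
$P_m$ is $g_{r,m}h_m^2$. The polynomials $h_m^2$ converge, so a subsequence of $h_m$ converges to some $h$,
and $\Delta=g_rh^2$. But $\Delta$ is also $\prod_\mu(\la-\mu)^{s_r'(\mu)}$ times a square. This gives (C3).

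\emph{Sufficiency.} Lemma~\ref{lem:moves} applies to every polynomial with the appropriate eigenstructure,
so its moves can be composed. By (F3), repeated use of (M1) replaces the list of minimal indices by any list
that it dominates. Likewise, (M3) replaces a list of partial multiplicities by any list that dominates it.
We use induction on $r-r'$.

Let $r'=r$. By (C2) and (C3), $s'_r(\mu)=s_r(\mu)+2b(\mu)$ with integers $b(\mu)\geq0$. By \eqref{eq:ist},
$b:=\sum_\mu b(\mu)$ equals $\sum_i\eps_i-\sum_i\eps'_i$; in particular $b=0$ if $r=n$. By (C2), the list
\[
(\sigma_1(\mu),\dots,\sigma_{r-1}(\mu),\sigma_r(\mu)+2b(\mu))
\]
dominates $\sigma'(\mu)$, so we reach it by (M3). Next, for each $\mu$, apply (M2) $b(\mu)$ times to the last
entry of this list and the largest minimal index. The partial multiplicities are now those of $\cE$, and the
minimal indices are $(\eps'_1,\dots,\eps'_{n-r-1},\eps'_{n-r}+b)$. By (C1), this list dominates $\eps$, so
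(M1) leads to $\cE$.

Now let $r'<r$, and put $\rho=r'+1$. For $r'\leq j\leq r$, define
\[
w(j)=jd-2\sum_{i=1}^{n-j}\eps'_i-\sum_\mu s_j(\mu).
\]
The differences
\begin{equation}\label{eq:diff}
w(j)-w(j-1)=d+2\eps'_{n-j+1}-\sum_\mu\sigma_j(\mu)
\end{equation}
are nonincreasing in $j$, so $w$ is concave. Let $u(\mu)=s'_{r'}(\mu)-s_{r'}(\mu)$. By \eqref{eq:ist}, (C2),
and (C1),
\[
w(r')=\sum_\mu u(\mu)\geq0,\qquad w(r)=2\sum_{i=1}^{n-r}(\eps_i-\eps_i')\geq0 .
\]
Hence $w(\rho)\geq0$. Put $\kappa(0)=\sigma_\rho(0)+w(\rho)$, and $\kappa(\mu)=\sigma_\rho(\mu)$ for $\mu\neq0$.
Let $\cE''$ have rank $\rho$, minimal indices $\eps'_1,\dots,\eps'_{n-\rho}$, and partial multiplicities
$(\sigma_1(\mu),\dots,\sigma_{r'}(\mu),\kappa(\mu))$. It is admissible by the definition of $w$. It satisfies
$\cE''\preceq\cE$: conditions (C1) and (C2) are clear, and (C3) holds because $w(r)$ is even. By induction,
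$\orb(\cE'')\subseteq\corb(\cE)$.

It remains to show that $P\in\corb(\cE'')$. If $r'>0$, use (M3) and (C2) to replace each $\sigma'(\mu)$ by
\begin{equation}\label{eq:spread}
(\sigma_1(\mu),\dots,\sigma_{r'-1}(\mu),\sigma_{r'}(\mu)+u(\mu)).
\end{equation}
Then use (M4) to leave the list $(\sigma_1(\mu),\dots,\sigma_{r'}(\mu))$ at $\mu$ and to split off $u(\mu)$
simple eigenvalues. In total this creates $m=w(r')$ simple eigenvalues, and they can be placed at points where
$\kappa=0$. (If $r'=0$, then $m=0$ and these two steps are void.) Let $\alpha=\eps'_{n-r'}$. By
\eqref{eq:diff} with $j=\rho$, we have $\sum_\mu\kappa(\mu)=2\alpha+d+m$. So (M5) applies, and it produces $\cE''$.
\end{proof}

\begin{corollary}[Inverse problem]\label{cor:inverse}
For every $d\geq1$, every admissible eigenstructure is the eigenstructure of some complex symmetric matrix
polynomial of grade $d$.
\end{corollary}

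\begin{proof}
The zero polynomial has rank $0$, and all its minimal indices are $0$. So $\cE(0)\preceq\cE$, and
$\corb(\cE)$ is nonempty.
\end{proof}

\begin{corollary}[Congruence versus strict equivalence]\label{cor:pencils}
Let $P$ and $Q$ be $n\times n$ complex symmetric pencils. Then $P$ is a limit of pencils congruent to $Q$ if
and only if both of the following hold:
\begin{itemize}
\item[\rm(i)] $P$ is a limit of pencils strictly equivalent to $Q$;
\item[\rm(ii)] either $\rank P<\rank Q$, or the algebraic multiplicities of $P$ and $Q$ have the same parity
at every point of $\Chat$.
\end{itemize}
\end{corollary}

\begin{proof}
Symmetry was not used to derive $r'\le r$, (C1), and (C2) in the proof of \eqref{eq:nec}, so these conditions
follow from (i). Thus (i) and (ii) give $\cE(P)\preceq\cE(Q)$, and Theorem~\ref{th:orbits} applies. The converse
is immediate from the same theorem.
\end{proof}

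For regular pencils, Theorem~\ref{th:orbits} reduces to the dominance order known for nilpotent symmetric
matrices \cite{Ohta86}. The special case of the parity obstruction that separates the generic bundles of
pencils appears in the proof of \cite[Th.~3.2(ii)]{DDD20}.

We say that $\cE$ \emph{covers} $\cE'$ if $\cE'\preceq\cE$, $\cE'\neq\cE$, and nothing lies strictly between
them. The covers are the edges of the stratification graph of orbits.

\begin{corollary}[Minimal degenerations]\label{cor:covers}
Let $\cE,\cE'$ be admissible. Then $\cE$ covers $\cE'$ if and only if one of the following holds.
\begin{itemize}
\item[\rm(a)] They differ only in the minimal indices, and $\eps'$ covers $\eps$ in the dominance order.
\item[\rm(b)] They differ only at one point $\mu$, and $\sigma(\mu)$ covers $\sigma'(\mu)$ in the dominance order.
\item[\rm(c)] $r=r'$, and the only differences are $\eps_{n-r}=\eps'_{n-r}+1$ and
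$\sigma_r(\mu)=\sigma_r'(\mu)-2$ at one point $\mu$.
\item[\rm(d)] $r=r'+1$, $\eps_i=\eps_i'$ for $i\leq n-r$, and $\sigma_i=\sigma_i'$ for $i<r'$. Moreover, if $r'>0$,
then at each point $\mu$ either $\sigma'_{r'}(\mu)=\sigma_{r'}(\mu)$, or
$\sigma'_{r'}(\mu)=\sigma_{r'}(\mu)+1\geq\sigma_r(\mu)$.
\end{itemize}
\end{corollary}

\begin{proof}
In cases (a)--(c), an intermediate eigenstructure shares all the partial sums in (C1) and (C2) on which $\cE$
and $\cE'$ agree. Together with (C3) and \eqref{eq:ist}, this shows that (a)--(c) are covers. The proof of
Theorem~\ref{th:orbits} shows that any relation between equal ranks is a chain of steps of these three types.

Let $\cE$ cover $\cE'$ with $r'<r$. In the same proof we must then have $\cE''=\cE$, and \eqref{eq:spread} must
equal $\sigma'(\mu)$. This gives the first sentence of (d). Conversely, assume that sentence and
$\cE'\preceq\cE$. Then (C1) is an equality for all $j$, and (C2) is an equality for $j<r'$. An intermediate
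eigenstructure exists if and only if there is one obtained by a single step (a)--(c), either upwards from $\cE'$
or downwards from $\cE$. Going up from $\cE'$, the equalities exclude (a) and (b), while (c) is possible exactly
when $u(\mu)\geq2$ for some $\mu$. Going down from $\cE$, they exclude (a) and (c). They allow (b) only in the form
$(\sigma_{r'},\sigma_r)\mapsto(\sigma_{r'}+1,\sigma_r-1)$, which is possible exactly when $u(\mu)\geq1$ and
$\sigma_r(\mu)\geq\sigma_{r'}(\mu)+2$ for some $\mu$. The second sentence of (d) says that $u\geq0$ and that
neither possibility occurs.
\end{proof}

The next theorem is the symmetric analogue, for any grade, of the results in \cite{DeDo23} on bundles of
unstructured pencils.

\begin{theorem}[Closures of symmetric bundles]\label{th:bundles}
Let $\cE$ be admissible and $P\in\POL$. Then $P\in\cbun(\cE)$ if and only if $\cE(P)\preceq\psi\cE$ for some map
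$\psi$ from the eigenvalues of $\cE$ to $\Chat$. Moreover, $\cbun(\cE)$ is a union of bundles, and $\bun(\cE)$ is
open in it.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:nec} and the compactness of $\Chat$. Applying (M4) at each eigenvalue of
$\psi\cE$ gives $\orb(\psi\cE)\subseteq\cbun(\cE)$, so sufficiency follows from Theorem~\ref{th:orbits}. The
criterion is invariant under permutations of $\Chat$, so $\cbun(\cE)$ is a union of bundles.

Suppose that $\bun(\cE')\subseteq\cbun(\cE)$ and that $\cbun(\cE')$ meets $\bun(\cE)$. Then $\cE'\preceq\psi\cE$ and
$\cE\preceq\psi'\cE'$ for some $\psi,\psi'$. So the ranks and the minimal indices agree. The sums
$\sum_\mu s_j(\mu)$ agree as well, and this forces equality in (C2). Thus $\cE'=\psi\cE$ and $\cE=\psi'\cE'$. Counting
eigenvalues, we see that $\psi$ is injective, so $\bun(\cE')=\bun(\cE)$. Therefore $\cbun(\cE)\setminus\bun(\cE)$ is
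the union of the closures of the finitely many bundles that it contains, and it is closed.
\end{proof}

We now turn to the generic eigenstructures. For odd $d$, the decomposition and the openness in part (iii) below
are the main results of \cite{DDD20,DDDodd}.

\begin{theorem}[Generic eigenstructures for arbitrary grade]\label{th:generic}
Let $d\geq1$ and $1\leq r\leq n-1$. For $a=0,1,\dots,\lfloor rd/2\rfloor$, let $\cK_a$ have rank $r$, exactly
$rd-2a$ eigenvalues, all simple, and the balanced list of $n-r$ minimal indices with sum $a$. Then $\bun(\cK_a)$ is
nonempty, and the following hold.
\begin{itemize}
\item[\rm(i)] For $P\in\POL(r)$, let $a(P)$ be the sum of its $n-r$ smallest minimal indices, and let $o(P)$ be the
number of its eigenvalues of odd algebraic multiplicity. Then
\[
P\in\cbun(\cK_a)\iff
\begin{cases}a(P)\leq a,&\text{if }\rank P<r,\\[2pt]
a(P)\leq a\leq\frac12\bigl(rd-o(P)\bigr),&\text{if }\rank P=r.\end{cases}
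\]
\item[\rm(ii)] $\bun(\cK_a)\cap\cbun(\cK_{a'})=\emptyset$ whenever $a\neq a'$.
\item[\rm(iii)] $\POL(r)=\bigcup_{a=0}^{\lfloor rd/2\rfloor}\cbun(\cK_a)$, and each $\bun(\cK_a)$ is open in $\POL(r)$.
\end{itemize}
\end{theorem}

\begin{proof}
The bundles are nonempty by Corollary~\ref{cor:inverse}. We apply Theorem~\ref{th:bundles} with $\cE'=\cE(P)$. In
$\psi\cK_a$ we have $s_j=0$ for $j<r$, while $s_r$ can be any function $\kappa:\Chat\to\mathbb Z_{\geq0}$ with sum
$rd-2a$. Condition (C1) is equivalent to $a(P)\leq a$. Indeed, if this inequality holds, add $a-a(P)$ to
$\eps'_{n-r}$ and use that the resulting list of length $n-r$ dominates the balanced one. If $\rank P<r$, then (C2)
and (C3) impose nothing. If $\rank P=r$, they require $\kappa\leq s_r'$ and $\kappa\equiv s_r'\pmod2$. The possible
sums of such a $\kappa$ are $o(P),o(P)+2,\dots,rd-2a(P)$. This proves (i).

For $P\in\bun(\cK_a)$ we have $a(P)=a$ and $o(P)=rd-2a$, so (ii) follows from (i). By \eqref{eq:ist}, every
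$P\in\POL(r)$ satisfies $a(P)\leq\lfloor rd/2\rfloor$ and the condition in (i) with $a=a(P)$. This gives the
decomposition in (iii). Finally, $\bun(\cK_a)$ is open in its closure and disjoint from the other closures, so it
is open in $\POL(r)$.
\end{proof}

\section{Irreducible components of $\POL(r)$}\label{sec:irred}

Throughout this section, $1\leq r\leq n-1$ and $p=n-r$. We use the standard results on the dimension of fibres and
of intersections, and the fact that a constructible set has the same closure in the Zariski and Euclidean
topologies \cite[Chs.~2 and 3]{Mumf76}.

The components are distinguished by an invariant that is not part of the eigenstructure, namely the minimal indices
of the \emph{column space}. Factorizations through a minimal basis of this space are studied in \cite{DmDV25}. For a
nondecreasing list $c=(c_1,\dots,c_r)$ of nonnegative integers, let $X_c$ be the set of $P\in\POL$ of rank $r$ whose
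column space has minimal indices $c$. Put $|c|=\sum_ic_i$. By (F1), $|c|=a(P)$ for $P\in X_c$. We call $c$
\emph{feasible} if $c_i+c_{r+1-i}\leq d$ for all $i$, and we define
\begin{align*}
\Delta_a&=rp+(d+1)\binom{r+1}2+(p-1)a,\\
\delta(c)&=\sum_{k,j}(c_j-c_k-1)_+-\sum_{i\leq j}(c_i+c_j-d-1)_+ .
\end{align*}

\begin{lemma}\label{lem:Xc}
The set $X_c$ is nonempty if and only if $c$ is feasible. In that case it is constructible, and its closure is
irreducible of dimension $\Delta_{|c|}-\delta(c)$.
\end{lemma}

\begin{proof}
Let $P\in X_c$, and let $Z$ be a minimal basis of its column space, with column degrees $c$. Applying (F1) first to
the columns and then to the rows gives
\[
P=ZSZ^\top,\qquad S=S^\top,\qquad\det S\not\equiv0,\qquad\deg S_{ij}\leq d-c_i-c_j ,
\]
where $S$ is polynomial and determined by $P$ and $Z$. Conversely, every such product lies in $X_c$. If
$c_i+c_{r+1-i}>d$, then $S$ has a zero block of size $(r+1-i)\times i$, so it is singular. If $c$ is feasible, we
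can take for $S$ the matrix with ones on the antidiagonal, and for $Z$ the matrix with columns
$e_j+\la^{c_j}e_{j+1}$.

So, for feasible $c$ with $|c|=a$, the pairs $(Z,S)$ form a nonempty Zariski open subset of a vector space of
dimension $n(a+r)+\sum_{i\leq j}(d+1-c_i-c_j)_+$. The set $X_c$ is its image under a polynomial map. The fibre over
$P$ is parametrized by the choices of $Z$. By (F1), these form a nonempty open subset of a space of dimension
$\sum_{j,k}(c_k-c_j+1)_+$. Subtracting, and using $x_+=x+(-x)_+$, we get
\[
\dim X_c=n(a+r)+(d+1)\binom{r+1}2-(r+1)a-r^2-\delta(c)=\Delta_a-\delta(c).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:delta}
If $c$ is feasible, then $\delta(c)\geq0$. The feasible lists with $\delta(c)=0$ are the balanced lists with
$|c|\leq rd/2$ and the following \emph{exceptional} lists, all of which have $|c|=rd/2$:
\begin{itemize}
\item[\rm(a)] $(i,d-i)$ with $0\leq i<\lfloor d/2\rfloor$, if $r=2$;
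\item[\rm(b)] $(\frac d2-1,\frac d2,\dots,\frac d2,\frac d2+1)$, if $r\geq3$ and $d$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
Substituting $k=r+1-i$ in the terms of the first sum that have $k+j>r$ gives
\[
\delta(c)=\sum_{k+j\leq r}(c_j-c_k-1)_+
+\sum_{i\leq j}\bigl[(c_j-c_{r+1-i}-1)_+-(c_i+c_j-d-1)_+\bigr].
\]
By feasibility, every bracket is nonnegative, so $\delta(c)\geq0$. For a balanced list, the numbers $c_i+c_{r+1-i}$
differ by at most one and have average $2|c|/r$. So the list is feasible exactly when $|c|\leq rd/2$, and then all
the terms above vanish.

Now let $\delta(c)=0$ and $c_r-c_1\geq2$. The bracket with $i=j=r$ vanishes, so $c_1+c_r=d$. For $r=2$ this gives
(a). Let $r\geq3$. The term with $(k,j)=(1,r-1)$ gives $c_{r-1}\leq c_1+1$. The bracket with $(i,j)=(r-1,r)$ then
gives $(c_r-c_2-1)_+=(c_{r-1}-c_1-1)_+=0$. Hence
\[
c_1+2\leq c_r\leq c_2+1\leq c_{r-1}+1\leq c_1+2 .
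\]
Equality holds throughout, and this is (b). Conversely, the lists in (a) and (b) are feasible and have $\delta(c)=0$.
\end{proof}

By Theorem~\ref{th:generic}(i), we have $\bun(\cK_a)\subseteq\bigcup_{|c|=a}X_c\subseteq\cbun(\cK_a)$. Therefore
\begin{equation}\label{eq:union}
\cbun(\cK_a)=\bigcup_{|c|=a}\overline{X_c},
\end{equation}
and this is an algebraic set.

\begin{lemma}\label{lem:lower}
Every irreducible component $Y$ of $\cbun(\cK_a)$ has dimension at least $\Delta_a$.
\end{lemma}

\begin{proof}
Choose $P_0\in Y\cap\bun(\cK_a)$ lying on no other component. By Theorem~\ref{th:generic}(iii), all points of $\POL(r)$
close to $P_0$ belong to $Y\cap\bun(\cK_a)$. Let $N_0$ be a minimal basis of the null space of $P_0$, with balanced
degrees $\eps_1,\dots,\eps_p$. Consider three spaces of polynomial matrices:
\begin{itemize}
\item $\mathcal N$, the $n\times p$ matrices whose $j$th column has degree at most $\eps_j$;
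\item $\mathcal V$, the $n\times p$ matrices whose $j$th column has degree at most $d+\eps_j$;
\item $\mathcal A$, the skew-symmetric $p\times p$ matrices whose $(i,j)$ entry has degree at most $d+\eps_i+\eps_j$.
\end{itemize}
Their dimensions are $n(a+p)$, $n(a+p(d+1))$, and $(d+1)\binom p2+(p-1)a$, respectively. Let
\[
\mathcal I=\{(N,P)\in\mathcal N\times\POL:PN=0\}.
\]
If $(N,P)\in\mathcal I$ is close to $(N_0,P_0)$, then $N$ has rank $p$, so $P\in Y\cap\bun(\cK_a)$. For such a $P$, the
matrices $N\in\mathcal N$ with $PN=0$ form a space of dimension $\sum_{i,j}(\eps_j-\eps_i+1)_+=p^2$. Hence the local
dimension of $\mathcal I$ at $(N_0,P_0)$ is at most $\dim Y+p^2$.

To bound it from below, define $\theta_N:\mathcal V\to\mathcal A$ by $\theta_N(V)=N^\top V-V^\top N$. We claim that
$\theta_{N_0}$ is onto. Let $k\geq d$. The kernel of $v\mapsto N_0^\top v$, on vectors of degree at most $k$, consists of
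the vectors of degree at most $k$ in the column space of $P_0$. The minimal indices of that space are at most $d$ and
add up to $a$, so the kernel has dimension $r(k+1)-a$. Thus the image has dimension $p(k+1)+a$. It therefore consists
of all vectors whose $i$th entry has degree at most $k+\eps_i$. Taking $k=d+\eps_j$ for each column, we can solve
$N_0^\top V=A/2$ for any $A\in\mathcal A$. Then $\theta_{N_0}(V)=A$, which proves the claim.

Write $\mathcal V=\mathcal V_1\oplus\mathcal V_2$, with $\theta_{N_0}$ bijective on $\mathcal V_2$. Then $\theta_N$ is
bijective on $\mathcal V_2$ for $N$ near $N_0$. By the symmetry of $P$, we always have $\theta_N(PN)=0$. So $PN=0$ as soon
as the component of $PN$ in $\mathcal V_1$ vanishes. Thus, near $(N_0,P_0)$, the set $\mathcal I$ is defined by
$\dim\mathcal V-\dim\mathcal A$ polynomial equations. It follows that
\[
\dim Y\geq\dim\POL+\dim\mathcal N-\dim\mathcal V+\dim\mathcal A-p^2=\Delta_a ,
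\]
where we have used $\dim\POL=(d+1)\binom{n+1}2$ and $\binom{n+1}2+\binom p2-np=\binom{r+1}2$.
\end{proof}

\begin{theorem}[Irreducible components]\label{th:components}
Let $d\geq1$ and $1\leq r\leq n-1$. The irreducible components of $\POL(r)$ are the sets $\overline{X_c}$, where $c$ is
either balanced with $|c|\leq rd/2$, or exceptional. They are pairwise distinct, so their number is
\[
\Bigl\lfloor\frac{rd}2\Bigr\rfloor+1+
\begin{cases}\lfloor d/2\rfloor&\text{if }r=2,\\ 1&\text{if $r\geq3$ and $d$ is even},\\ 0&\text{otherwise.}\end{cases}
\]
The set $\cbun(\cK_a)$ is the union of the components with $|c|=a$, each of which has dimension $\Delta_a$. In
particular, $\cbun(\cK_a)$ is irreducible if $2a<rd$.
\end{theorem}

\begin{proof}
By \eqref{eq:union} and Lemma~\ref{lem:Xc}, each component of $\cbun(\cK_a)$ is some $\overline{X_c}$ with $|c|=a$. By
Lemmas~\ref{lem:Xc}--\ref{lem:lower}, it has $\delta(c)=0$ and dimension $\Delta_a$. Conversely, if $c$ is feasible,
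$|c|=a$, and $\delta(c)=0$, then $\overline{X_c}$ is an irreducible subset of $\cbun(\cK_a)$ of maximal dimension, hence a
component. Different lists give different components, because the sets $X_c$ are constructible and pairwise disjoint.
Each component of $\cbun(\cK_a)$ meets $\bun(\cK_a)$. By Theorem~\ref{th:generic}(ii), it is not contained in
$\cbun(\cK_{a'})$ for any $a'\neq a$. Theorem~\ref{th:generic}(iii) and Lemma~\ref{lem:delta} complete the proof.
\end{proof}

For $d=1$ there are no exceptional lists, so the components are the $\lfloor r/2\rfloor+1$ closures of the generic
bundles, in agreement with \cite[\S4]{DDD20} and \cite[Th.~3]{Wate84}. For higher grades this correspondence can fail,
even when $d$ is odd. The two families in Example~\ref{ex:intro}(b) correspond to $c=(1,1)$ and $c=(0,2)$. The extra
component for $r\geq3$ and even $d$ reflects the two topological types of orthogonal vector bundles on the Riemann
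sphere; see \cite{Grot57} for the classification of such bundles.

\section{Codimensions of the generic bundles}\label{sec:codim}

By Theorem~\ref{th:components}, $\cbun(\cK_a)$ has pure dimension $\Delta_a$, also when it is reducible. Subtracting from
$\dim\POL=(d+1)\bigl[\binom{r+1}2+rp+\binom{p+1}2\bigr]$, we obtain, for every grade,
\[
\cod\bun(\cK_a)=(d+1)\binom{n-r+1}2+dr(n-r)-a(n-r-1).
\]
For $d=1$ this equals $(n+1)(n-r)-a(n-r-1)$, the value computed in \cite[\S5]{DDD20}. If $r=n-1$, all components have
codimension $nd+1$. If $r<n-1$, the components of largest dimension are those with $a=\lfloor rd/2\rfloor$. These include
all the exceptional components.

\section{Future work}\label{sec:future}

The proofs above use complex square roots, in Lemma~\ref{lem:local} and in moves (M3) and (M5). Therefore they do not
apply to real symmetric or Hermitian polynomials, whose stratification must also take sign characteristics into account.
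The generic eigenstructures of Hermitian pencils are given in \cite{DDDherm}. It would be interesting to adapt
Theorem~\ref{th:glue} to these structures, and to palindromic and alternating polynomials.

Two finer questions remain in the complex symmetric case. Theorem~\ref{th:bundles} decides every inclusion between bundle
closures, but we have not given a closed list of the covering relations between bundles. Also, when $\cbun(\cK_{rd/2})$ is
reducible, Theorem~\ref{th:generic}(i) describes the union of its components, but not each component separately.

\end{document}
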